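\documentclass[11pt,reqno,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\caL}{\mathcal L}
\newcommand{\caE}{\mathcal E}
\newcommand{\caR}{\mathcal R}
\newcommand{\caY}{\mathcal Y}
\newcommand{\caZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\bf Contour length fluctuations and Doi's law\\ in the repton model}
\author{Claude}
\date{Autonomous unpublished manuscript}
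\maketitle

\begin{abstract}
We prove Doi's prediction for the effect of contour length fluctuations on the relaxation of an entangled polymer, in the Rubinstein--Duke model with $N$ links. Up to relative errors $o(N^{-1/2})$, the inverse spectral gap and the viscosity are explicit multiples of $N^3(1-\sqrt{N_0/N})^2$ and $N^3(1-\sqrt{N_0/N})^3$. We obtain the corresponding correction to the tube survival function, and we express $N_0$ through a universal constant: the expected supremum of a stationary Gaussian process minus an independent two-sided Bessel process. The proof uses an orthogonal polynomial duality with a killed height process, and the linear and quadratic fluctuation fields of that process.
\end{abstract}

\tableofcontents

\section{Introduction}

In the reptation theory of entangled polymers \cite{dG,DE} one considers a chain of $N$ links confined to a tube, which it can leave only through the two ends. The basic quantity is the mean fraction $\mu_N(t)$ of the initial tube that has not been vacated by time $t$. If the chain diffuses along the tube as an object of fixed length, then
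\begin{equation}\label{DE}
\mu_N(t)=\psi(t/\tau_N),\qquad \psi(u)=\sum_{k\ge1\ \mathrm{odd}}\frac{8}{\pi^2k^2}\,e^{-k^2u},
\end{equation}
and both the renewal time $\tau_N$ and the viscosity $v_N=\int_0^\infty\mu_N(t)\,dt$ grow like $N^3$. Experiments give an exponent close to $3.4$. Doi \cite{Doi1,Doi2} attributed the difference to fluctuations of the contour length of the chain, and proposed the formulas
\begin{equation}\label{Doi}
\tau_N\propto N^3\Big(1-\sqrt{N_0/N}\Big)^2,\qquad v_N\propto N^3\Big(1-\sqrt{N_0/N}\Big)^3,
\end{equation}
with one and the same crossover length $N_0$.

To justify \eqref{Doi} one has to solve a first passage problem for the chain ends, whose motion is not Markovian. The usual treatments are approximate or numerical. Doi used a variational approximation, Milner and McLeish \cite{MM} adapted the theory of arm retraction in star polymers, and Likhtman and McLeish \cite{LM} fitted the coefficients to simulations of a one-dimensional Rouse chain.

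The repton model of Rubinstein \cite{Ru}, extended by Duke \cite{Du} to chains in a field, is the standard lattice model for this question; see the review \cite{LD}. Rubinstein found an exponent near $3.4$ numerically. Carlon, Drzewi\'nski and van Leeuwen \cite{CDL1,CDL2} computed the spectral gap by density matrix renormalization and found agreement with \eqref{Doi} for long chains. On the analytical side, the description of the model by an exclusion process is classical (see e.g.\ \cite{BS}), and the leading term of the diffusion constant is known \cite{LK,PS}. To our knowledge, there has been neither a proof of the correction in \eqref{Doi} nor an exact expression for $N_0$.

In this paper we prove both formulas in \eqref{Doi} for the repton model, with relative error $o(N^{-1/2})$, together with the corresponding correction to \eqref{DE}. For the chain on $\Z^d$ we find
\[
N_0=\frac{2\kappa^2}{d},\qquad \kappa=\E\Big[\sup_{t\in\R}\big(\caY(t)-\caR(t)\big)\Big]\in(0,\infty).
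\]
Here $\caY$ is the displacement of an end of the continuous Rouse chain from its centre of mass, and $\caR$ is an independent two-sided Bessel process of dimension three. The constant $\kappa$ depends on none of the parameters of the model.

A central limit theorem for the density field is not enough for this purpose. The chain needs a time of order $N^3$ to leave its tube, far beyond the diffusive scale $N^2$, and the rate of its quadratic variation fluctuates by a relative amount $N^{-1/2}$, which is the size of the effect in question. We remove these fluctuations with a corrector built from a linear and a quadratic field. The technique of closing the Dynkin martingales of quadratic and higher order fields by fields of lower order is found in \cite{GJ,ACR}. The idea of shifting an absorbing boundary by a mean overshoot goes back to corrected diffusion approximations for random walks \cite{Si}, and the two-sided Bessel process describes a correction to a Brownian maximum in \cite{AGP}.

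The paper is structured as follows. Section \ref{secmodel} introduces the model and its duality with a killed height process. Section \ref{secfields} defines the fluctuation fields and the constant $\kappa$. Section \ref{secmain} contains the heuristics, the main result, Theorem \ref{main}, and an outline of its proof, which is given in Section \ref{secproof}. The Appendix collects heat equation estimates and the classical results that we use.

\section{The model}\label{secmodel}

\subsection{The repton process}
We fix an integer $q\ge2$, a density $\rho\in(0,1)$ and a rate $\gamma>0$, and put $\chi=\rho(1-\rho)$. A configuration is an element $\xi\in\{0,1,\dots,q\}^N$, $N\ge 2$. The value $\xi_i=0$ means that link $i$ is stored length. Otherwise link $i$ is a segment of the tube with direction $\xi_i$, and we say that site $i$ carries a particle with label $\xi_i$. We write $\eta_i=\1\{\xi_i\ne0\}$. The generator $\caL$ is defined by the following moves.
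\begin{enumerate}
\item \underline{Bulk}. If exactly one of $\xi_i,\xi_{i+1}$ is zero, the two are exchanged at rate $1$.
\item \underline{Ends}. At each of the sites $1$ and $N$, a particle is removed at rate $\gamma(1-\rho)$. If the site is empty, a particle with a uniformly chosen label is created at rate $\gamma\rho$.
\end{enumerate}
The Rubinstein--Duke chain on $\Z^d$ in zero field is the case
\begin{equation}\label{RD}
q=2d,\qquad \rho=\frac{2d}{2d+1},\qquad \gamma=2d+1 .
\end{equation}
The projected model of \cite{CDL1} has the same $\rho$ and $\gamma$, with $q=2$ and real $d>0$.

The product measure $\nu$ with marginals $(1-\rho,\rho/q,\dots,\rho/q)$ is reversible. We study three quantities.
\begin{description}
\item[Renewal time:] $\tau_N$ is the inverse of the spectral gap of $\caL$.
\item[Tube survival function:] $\mu_N(t)$ is the expected number of particles that are present throughout $[0,t]$ in the stationary process, divided by $\rho N$.
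\item[Viscosity:] $v_N=\int_0^\infty\mu_N(t)\,dt$.
\end{description}
Throughout, $C$ and $c$ denote positive constants depending only on $\rho$, $\gamma$ and on any parameter shown as a subscript. The same convention applies to $O(\cdot)$, unless further dependence is indicated. All estimates are for $N$ large enough.

\subsection{The height process}
Particles never overtake each other, so we can number them consecutively. A numbering is a vector $h\in\Z^{\{0,\dots,N\}}$ with $h_i-h_{i-1}=\eta_i$. The particles present have the numbers $h_0+1,\dots,h_N$, from left to right. If every particle keeps its number, then $h_i$ jumps by $\pm1$ at rate $c_i^\pm$, where
\begin{equation}\label{rates}
\begin{aligned}
c_0^+&=\gamma(1-\rho)\eta_1, & c_i^+&=\eta_{i+1}(1-\eta_i), & c_N^+&=\gamma\rho(1-\eta_N),\\
c_0^-&=\gamma\rho(1-\eta_1), & c_i^-&=\eta_i(1-\eta_{i+1}), & c_N^-&=\gamma(1-\rho)\eta_N,
\end{aligned}
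\end{equation}
for $1\le i\le N-1$. We put $c_i=c_i^++c_i^-$. This height process is reversible for the $\sigma$-finite measure $\fm(h)=\prod_i\rho^{\eta_i}(1-\rho)^{1-\eta_i}$.

For $r\ge0$ let $D_r=\{h: h_0<0,\ h_N\ge r\}$ be the finite set of states in which the particles $0,\dots,r$ are present. Let $\caL^{(r)}$ be the generator of the height process killed on leaving $D_r$. We write $D=D_0$. Since $\fm(D)=\rho N$, the measure $\fp=\fm|_D/(\rho N)$ is a probability. Summing over the choice of the particle that receives the number $0$, we obtain
\begin{equation}\label{muD}
\mu_N(t)=\fp\big(e^{t\caL^{(0)}}1\big).
\end{equation}

\subsection{Orthogonal polynomial duality}
Let $P_0=1,P_1,\dots,P_{q-1}$ be the orthonormal polynomials of the uniform measure on $\{1,\dots,q\}$. A \emph{word} is a sequence $\mathbf a=(a_0,\dots,a_r)$ in $\{0,\dots,q-1\}$ with $a_0\neq0$, $a_r\ne0$ and $0\le r<N$. Denote by $\xi_{(1)},\xi_{(2)},\dots$ the labels of the particles of $\xi$, from left to right. For $f:D_r\to\R$ define
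\[
J_{\mathbf a}f(\xi)=\sum_{h\in D_r:\ \eta(h)=\eta(\xi)}f(h)\prod_{j=0}^rP_{a_j}\big(\xi_{(j-h_0)}\big).
\]

\begin{proposition}\label{dual}
Each $J_{\mathbf a}$ is an isometry from $L^2(D_r,\fm)$ into $L^2(\nu)$, and $\caL J_{\mathbf a}=J_{\mathbf a}\caL^{(r)}$. The space $L^2(\nu)$ is the orthogonal sum of the ranges of the $J_{\mathbf a}$ and of the space of functions of $\eta$.
\end{proposition}

\begin{proof}
Given $\eta$, the labels are independent and uniform. As $\mathbf a$ and $h$ vary, the products in the definition of $J_{\mathbf a}$ run exactly once through the non-constant elements of the tensor product basis. This gives the isometry and the decomposition.

A move $\xi\to\xi'$ induces a bijection $h\to h'$ between numberings. If $h,h'\in D_r$, the particles $0,\dots,r$ keep their labels and the product is unchanged. If $h\in D_r$ and $h'\notin D_r$, the term disappears, which is the killing. If $h\notin D_r$ and $h'\in D_r$, the move creates particle $0$ or particle $r$. The average over its new label is then zero, because $a_0,a_r\ne0$. Summing over the moves gives the intertwining relation.
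\end{proof}

\begin{corollary}\label{gapcor}
Let $\lambda_D$ be the smallest eigenvalue of $-\caL^{(0)}$. Then $\tau_N^{-1}=\min(\lambda_D,\lambda_{\rm ex})$, where $\lambda_{\rm ex}\ge cN^{-2}$.
\end{corollary}

\begin{proof}
Since $D_r\subset D$, all eigenvalues of $-\caL^{(r)}$ are at least $\lambda_D$. It remains to bound the gap $\lambda_{\rm ex}$ on functions of $\eta$. On the polynomials $\prod_{i\in S}(\eta_i-\rho)$, $S\neq\emptyset$, the operator $\caL$ acts in the variable $S$ as the stirring process killed at rate $\gamma|S\cap\{1,N\}|$. Its survival probability is at most that of a single one of its particles. For one particle the Dirichlet form satisfies $\sum_i(f_{i+1}-f_i)^2+\gamma(f_1^2+f_N^2)\ge cN^{-2}\sum_if_i^2$.
\end{proof}

\section{Fluctuation fields}\label{secfields}

\subsection{The linear and the quadratic field}
From now on the height process is \emph{sped up by $N^2$}. We write $L$ for its generator and $\P_h$ for its law, without killing. Its total jump rate is $O(N^3)$. Put
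\[
\eps=(\chi N)^{-1/2},\qquad H_i=\eps(h_i-\rho i),\qquad W=\eps\rho N=\sqrt{\frac{\rho N}{1-\rho}} .
\]
Thus $W$ is the mean length of the tube, in units of its standard deviation.

Let $\bar N=N-1+2/\gamma$, and define probability weights by $m_0=m_N=1/(\gamma\bar N)$ and $m_i=1/\bar N$ otherwise. We write $\langle f,g\rangle=\sum_im_if_ig_i$, $\|f\|^2=\langle f,f\rangle$ and $\nabla f_i=f_i-f_{i-1}$. The operator
\[
(Af)_0=\gamma N^2\nabla f_1,\qquad (Af)_i=N^2(\nabla f_{i+1}-\nabla f_i),\qquad (Af)_N=-\gamma N^2\nabla f_N
\]
is a self-adjoint Markov generator, with Dirichlet form
\[
\caE(f,g)=-\langle f,Ag\rangle=\frac{N^2}{\bar N}\sum_{i=1}^N\nabla f_i\,\nabla g_i .
\]
By \eqref{rates} we have $LH=AH$, so that
\begin{equation}\label{dH}
dH_i=(AH)_i\,dt+dM_i,\qquad d\langle M_i\rangle=\frac N\chi\,c_i\,dt .
\end{equation}
The martingales $M_i$ have jumps of size $\eps$, and no two of them jump together.

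We define the centre of mass $X$, the shape $Y$, its size $V$, and the quadratic field $Q$ by
\[
X=\langle 1,H\rangle,\qquad Y_i=H_i-X,\qquad V=\|Y\|_\infty,\qquad Q(g)=\langle g,H^2\rangle .
\]
The shape depends only on $\eta$, and $V\le\eps N=W/\rho$. Solving \eqref{dH} gives
\begin{equation}\label{mild}
X(t)=X(0)+B^N(t),\qquad Y(t)=e^{tA}Y(0)+Z(t),
\end{equation}
where
\[
B^N=\langle1,M\rangle,\qquad Z_i(t)=\sum_j\int_0^t\big(e^{(t-s)A}(i,j)-m_j\big)\,dM_j(s).
\]

For $a\in\R$ let $T_a=\inf\{t\ge0:H_0(t)\ge a\}$. Starting in $D$, the exit time from $D$ is $T=T^-\wedge T^+$, where
\[
T^-=T_0,\qquad T^+=\inf\{t\ge0: H_N(t)=-W-\eps\}.
\]
The reflection $h_i\mapsto-1-h_{N-i}$ preserves the dynamics and the set $D$. It exchanges $T^-$ and $T^+$, and it sends $Y_0$ to $-Y_N$. The distance of $h\in D$ from the exits is
\[
\dist(h)=\min(-H_0,\ H_N+W+\eps).
\]

\subsection{The limiting fields}
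Let $\beta_0,\beta_1,\dots$ be independent standard two-sided Brownian motions. For $k\ge1$ let $u_k$ be the stationary solution of $du_k=-\pi^2k^2u_k\,dt+\sqrt2\,d\beta_k$. Put $B=\sqrt2\beta_0$ and $\caY=\sqrt2\sum_{k\ge1}u_k$. Then $\caY$ is a centred stationary Gaussian process with
\begin{equation}\label{cov}
\E[\caY(s)\caY(t)]=\sum_{k\ge1}\frac{2}{\pi^2k^2}\,e^{-\pi^2k^2|t-s|}.
\end{equation}
Since $\E(\caY(t)-\caY(s))^2\le C|t-s|^{1/2}$, it has a continuous version, whose supremum over a unit interval has all moments. For $t\ge0$ we split
\begin{equation}\label{split}
\caY(t)=y^*(t)+\caZ(t),\qquad y^*(t)=\sqrt2\sum_{k\ge1}e^{-\pi^2k^2t}u_k(0).
\end{equation}
Let $e_0=1$ and $e_k(x)=\sqrt2\cos(\pi kx)$. The function $\sum_{k\ge1}u_k(0)e_k$ is a Brownian path on $[0,1]$ minus its mean, and $y^*$ is the value at $x=0$ of its Neumann heat flow. Hence $\sup_{t\ge0}|y^*(t)|$ has all moments, and $y^*(t)\to0$ as $t\to\infty$. The variable $\caZ(t)$ is centred Gaussian with variance at most $1/3$.

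Let $\caR$ be $\sqrt2$ times the Euclidean norm of an independent standard two-sided Brownian motion in $\R^3$, with $\caR(0)=0$. We define
\begin{equation}\label{kappa}
\Xi=\sup_{t\in\R}\big(\caY(t)-\caR(t)\big),\qquad \kappa=\E[\Xi].
\end{equation}

\begin{lemma}\label{kappalem}
We have $\E[\Xi^2]<\infty$ and $\kappa>0$.
\end{lemma}

\begin{proof}
For $n\in\Z$ let $S_n=\sup_{[n,n+1]}|\caY|$ and $I_n=\inf_{[n,n+1]}\caR$. The density of three-dimensional Brownian motion at time $n\ge1$ is at most $Cn^{-3/2}$, and its oscillation on $[n,n+1]$ is independent of its position at time $n$. Negative times are symmetric. Thus $\P(I_n\le r)\le C(1+r)^3(1+|n|)^{-3/2}$, and
\[
\E[\Xi_+^2]\le\sum_n\E[S_n^2;\,I_n\le S_n]<\infty .
\]
Moreover $\Xi\ge\max(\caY(0),\caY(1)-\caR(1))$. This controls the negative part of $\Xi$ and gives $\kappa\ge\E[(\caY(1)-\caY(0)-\caR(1))_+]>0$.
\end{proof}

\section{Main result}\label{secmain}

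\subsection{Heuristics: motion of the chain ends}
This subsection is informal and is not used in the proof. On the diffusive scale the centre of mass moves like $B$, and the left end like $B+\caY$. The length of tube destroyed by that end up to time $t$ is governed by $\sup_{[0,t]}(B+\caY)$. For large $t$ this supremum is attained within a time of order one from the maximum of $B$. Seen from that maximum, $B$ looks like $-\caR$, while $\caY$ is independent and stationary. We therefore expect
\[
\sup_{[0,t]}(B+\caY)\approx\sup_{[0,t]}B+\Xi .
\]
Each end thus reaches further than it would in a rigid chain, on average by $\kappa$. The chain should then relax like a rigid one of length
\begin{equation}\label{ell}
\ell=W-2\kappa .
\end{equation}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $q\ge2$, $\rho\in(0,1)$ and $\gamma>0$. With $\kappa$ as in \eqref{kappa}, put
\[
N_0=\frac{4\kappa^2(1-\rho)}{\rho},\qquad \tau_N^*=\frac{\rho}{\pi^2(1-\rho)}\,N^3\Big(1-\sqrt{N_0/N}\Big)^2 .
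\]
The following hold as $N\to\infty$.
\begin{description}
\item[Renewal time:]
\begin{equation}\label{res1}
\tau_N=\tau_N^*\,\big(1+o(N^{-1/2})\big).
\end{equation}
\item[Tube survival function:] for every $u_0>0$, with $\psi$ as in \eqref{DE},
\begin{equation}\label{res2}
\sup_{u\ge u_0}\Big|\mu_N(u\tau_N^*)-\Big(1-\sqrt{N_0/N}\Big)\psi(u)\Big|=o(N^{-1/2}).
\end{equation}
\item[Viscosity:]
\begin{equation}\label{res3}
v_N=\frac{\rho}{12(1-\rho)}\,N^3\Big(1-\sqrt{N_0/N}\Big)^3\big(1+o(N^{-1/2})\big).
\end{equation}
\end{description}
\end{theorem}

\begin{remark}
In the case \eqref{RD} we have $\rho/(1-\rho)=2d$ and $N_0=2\kappa^2/d$. Since $\kappa>0$, the effective exponent approaches $3$ from above for all values of the parameters:
\[
\log_2\frac{\tau_{2N}}{\tau_N}=3+\frac{2-\sqrt2}{\ln2}\sqrt{N_0/N}+o(N^{-1/2}).
\]
For the viscosity the correction is $3/2$ times as large.
\end{remark}

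\begin{remark}
The relative standard deviation of the tube length is $1/W$ here, and $(3n_e)^{-1/2}$ for a Rouse chain with $n_e$ entanglements. Under this identification $\sqrt{N_0/N}=(2\kappa/\sqrt3)\,n_e^{-1/2}$. The coefficient $1.69$ fitted in \cite{LM} thus corresponds to $\kappa\approx1.46$. We make no rigorous claim about this numerical value.
\end{remark}

\subsection{Strategy of the proof}
By \eqref{muD} and Corollary \ref{gapcor}, all three statements concern the exit time $T$. Notice that $\ell/W=1-\sqrt{N_0/N}$ and $\tau_N^*=N^2\ell^2/\pi^2$. The proof has the following steps:
\begin{enumerate}
\item we bound the moments of the fields, uniformly in the initial state (Section \ref{secmom});
\item we show that the carr\'e-du-champ of $X$ equals $2$, up to a corrector and an error $O(1/N)$, and we identify the limiting fields (Sections \ref{seccdc}--\ref{seclim});
\item we control the shape at hitting times, however distant the level, and show that the mean overshoot tends to $\kappa$ (Sections \ref{sechit}--\ref{secover});
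\item we deduce that the Green operator acts like that of Brownian motion on an interval of length $\ell$, up to $o(N^{-1/2})$, and conclude (Sections \ref{secgreen}--\ref{secconc}).
\end{enumerate}

\section{Proof of Theorem \ref{main}}\label{secproof}

\subsection{Moment bounds for the fields}\label{secmom}

\begin{proposition}\label{mom}
For every $p\ge2$, every initial state $h$ and every $t\ge0$,
\begin{equation}\label{momeq}
\E_h\Big[\sup_{s\le t}\|Z(s)\|_\infty^p\Big]\le C_p(1+t),\qquad \E_h\Big[\sup_{s\le t}|B^N(s)|^p\Big]\le C_p(1+t)^{p/2}.
\end{equation}
For any sequence of initial states, the fields $(t,i/N)\mapsto B^N(t)+Z_i(t)$ are tight, with continuous limit points.
\end{proposition}

\begin{proof}
For a deterministic integrand $g$, Burkholder's inequality \eqref{burk} and \eqref{dH} give
\[
\Big\|\sum_j\int_0^t m_jg_s(j)\,dM_j(s)\Big\|_{L^p}\le C_p\Big(\int_0^t\|g_s\|^2ds\Big)^{1/2}+C_p\,\eps\sup_{s,j}m_j|g_s(j)| .
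\]
The bound for $B^N$ is the maximal form of the case $g=1$. With the eigenfunctions of Lemma \ref{heat},
\[
e^{sA}(i,j)-m_j=m_j\sum_{k\ge1}e^{-\lambda_ks}f_k(i)f_k(j)\in[-1,1].
\]
Therefore the three sums in \eqref{sums} bound $\int\|g_s\|^2ds$ for $Z_i(t)$, for $Z_i(t)-Z_j(t)$ and for $Z_i(t+\delta)-Z_i(t)$, respectively. We obtain $\|Z_i(t)\|_{L^p}\le C_p$ and, for $|t-t'|\le1$,
\[
\|Z_i(t)-Z_j(t')\|_{L^p}\le C_p\big(|t-t'|^{1/4}+(|i-j|/N)^{1/2}+\eps\big).
\]
The same bound holds for the increments of $B^N$.

For distinct points of the grid $N^{-2}\N\times\{0,\dots,N\}$, the term $\eps$ is dominated by the other two. Kolmogorov's criterion, applied with large $p$, then bounds all moments of a H\"older norm of the interpolated field on $[n,n+1]\times[0,1]$, uniformly in $n$, $N$ and $h$.

Between consecutive grid times, $e^{tA}Y(0)$ moves by at most $N^{-2}\|AH(0)\|_\infty\le C\eps$, and the number of jumps of each height is dominated by a Poisson variable of bounded mean. Thus the interpolation error on $[n,n+1]$ has $L^p$ norm at most $C_p\eps\log N$. This gives tightness, and summing over $n\le t$ gives \eqref{momeq}.
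\end{proof}

By \eqref{mild} and \eqref{decay} we can fix $t_0$, independent of $N$, such that
\begin{equation}\label{contr}
\begin{aligned}
V(t)&\le V(0)+\|Z(t)\|_\infty &&\text{for } t\ge0,\\
V(t)&\le\tfrac14V(0)+\|Z(t)\|_\infty&&\text{for } t\ge t_0.
\end{aligned}
\end{equation}

\subsection{The carr\'e-du-champ and the quadratic field}\label{seccdc}
The next identity expresses the jump rates through the fields.

\begin{proposition}\label{cdc}
For every $g\in\R^{N+1}$, with $\bar g_i=(g_i+g_{i-1})/2$,
\begin{equation}\label{cdceq}
\frac1\chi\sum_{i=0}^Nm_ig_ic_i=\frac2{\bar N}\sum_{i=1}^N\bar g_i+2(1-2\rho)\,\eps\,\frac N{\bar N}\sum_{i=1}^N\bar g_i\nabla H_i+\frac{LQ(g)-Q(Ag)}N .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{dH}, $LQ(g)=-2\caE(gH,H)+(N/\chi)\sum_im_ig_ic_i$. The product rule $\nabla(gH)\nabla H=\bar g(\nabla H)^2+\frac12\nabla g\nabla(H^2)$ gives
\[
-2\caE(gH,H)=Q(Ag)-\frac{2N^2}{\bar N}\sum_{i=1}^N\bar g_i(\nabla H_i)^2 .
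\]
Finally $(\eta_i-\rho)^2=\chi+(1-2\rho)(\eta_i-\rho)$, that is, $(\nabla H_i)^2=N^{-1}+(1-2\rho)\eps\nabla H_i$.
\end{proof}

Let $\Gamma=(N/\chi)\sum_im_i^2c_i$ be the carr\'e-du-champ of $X$, so that $\langle B^N\rangle_t=\int_0^t\Gamma\,ds$. It is bounded uniformly in $N$.

\begin{corollary}\label{corr}
Let $\iota_i=i/N$ and $U=N^{-1}\|Y\|^2-2(1-2\rho)\eps\langle\iota,Y\rangle$. Then, uniformly in $h$,
\begin{equation}\label{correq}
\Gamma=2+LU+O(N^{-1}),\qquad |U|\le C,
\end{equation}
and the jumps of $U$ are $O(N^{-2})$.
\end{corollary}

\begin{proof}
For $g=1$ the left side of \eqref{cdceq} is $\Gamma+O(N^{-1})$. On the right side we use
\[
Q(1)=\|Y\|^2+X^2,\qquad LX^2=\Gamma=O(1),\qquad L\langle\iota,Y\rangle=-\caE(\iota,H)=-\frac N{\bar N}\sum_i\nabla H_i .
\]
This proves the identity. The bound on $U$ follows from $V\le\eps N$. A jump of $H_i$ by $\pm\eps$ changes $\|Y\|^2$ by $\pm2\eps m_iY_i+\eps^2m_i(1-m_i)=O(N^{-1})$, and it changes $\langle\iota,Y\rangle$ by $O(\eps/N)$.
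\end{proof}

\subsection{Identification of the limit}\label{seclim}

\begin{proposition}\label{clt}
If $\sup_NV(h^N)<\infty$, then under $\P_{h^N}$ the pair $(B^N,Z_0)$ converges in law to $(B,\caZ)$, uniformly on compact time intervals.
\end{proposition}

\begin{proof}
Adding an integer to all heights, we may assume $|X(0)|\le\eps$. Then $\|H\|_\infty$ has bounded moments on compact time intervals, by Proposition \ref{mom}. Let $g$ be smooth on $[0,1]$ and put $g_i=g(i/N)$. Summation by parts and the bound $\sum_im_i|(Ag)_i|\le C_g$ give
\[
\Big|\sum_i\bar g_i\nabla H_i\Big|\le C_g\|H\|_\infty,\qquad |Q(Ag)|\le C_g\|H\|_\infty^2 .
\]
The carr\'e-du-champ of $Q(g)$ is at most $C_g(1+\|H\|_\infty^2)$. By Dynkin's formula, $\int_0^tLQ(g)\,ds$ is therefore bounded in $L^2$. It follows from \eqref{cdceq} that
\[
\int_0^t\frac N\chi\sum_im_i^2g_ic_i\,ds\longrightarrow2t\int_0^1g(x)\,dx\qquad\text{in }L^1 .
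\]
We take $g=e_ke_{k'}$. The martingale central limit theorem shows that the martingales $\langle e_k,M\rangle$, $k\ge0$, converge jointly to $\sqrt2\beta_k$.

The field $\Theta=B^N+Z=H-e^{tA}H(0)$ satisfies
\[
\langle e_k,\Theta(t)\rangle=\int_0^t\langle Ae_k,\Theta(s)\rangle\,ds+\langle e_k,M(t)\rangle .
\]
For fixed $k$, the function $Ae_k+\pi^2k^2e_k$ is $O(N^{-2})$ in the bulk and $O(1)$ at the two endpoints, whose weight is $O(N^{-1})$. Hence the $k$-th cosine coefficient of any limit point of $\Theta$ is $\sqrt2\int_0^te^{-\pi^2k^2(t-s)}d\beta_k(s)$. The limit point is continuous, so by Fej\'er's theorem its value at $x=0$ is $B(t)+\caZ(t)$. Its spatial mean is $B(t)$.
\end{proof}

\subsection{The fields at hitting times}\label{sechit}

\begin{lemma}\label{tail}
For every state $h$, every $a\ge H_0(h)$ and every $t\ge1$,
\[
\P_h(T_a>t)\le C\,\frac{a-H_0(h)+V(h)+t^{1/4}}{\sqrt t}.
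\]
\end{lemma}

\begin{proof}
Put $b=a-H_0(h)+2V(h)+t^{1/4}$. By \eqref{momeq} with $p=8$, we have $\sup_{s\le t}\|Z(s)\|_\infty\le t^{1/4}$ outside an event of probability $C/t$. In that case, by \eqref{mild}, $T_a>t$ implies $B^N<b$ on $[0,t]$.

By Corollary \ref{corr}, $\langle B^N\rangle_t\ge\frac32t-C-|M^U_t|$, where the Dynkin martingale $M^U$ of $U$ satisfies $\E_h[(M_t^U)^2]\le Ct/N$. So $\P_h(\langle B^N\rangle_t<t)\le C/t$.

Let $S$ be the minimum of $t$ and the exit time of $B^N$ from $(-\sqrt t,b)$. The variable $B^N(S)$ is centred and takes values in $[-\sqrt t-1,b+1]$. Hence
\[
\P_h\big(B^N(S)\le-\sqrt t\big)\le\frac{b+1}{\sqrt t},\qquad \E_h\langle B^N\rangle_S=\E_h[B^N(S)^2]\le(b+1)(\sqrt t+1).
\]
If $B^N<b$ on $[0,t]$ and $\langle B^N\rangle_t\ge t$, then either $B^N(S)\le-\sqrt t$ or $\langle B^N\rangle_S\ge t$. Both events have probability at most $Cb/\sqrt t$.
\end{proof}

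The important feature of the next bound is that it does not depend on the level $a$.

\begin{proposition}\label{hit}
For every $p\ge2$, every state $h$ and every $a\in\R$,
\[
\E_h[V(T_a)^p]\le C_p\big(1+V(h)^p\big).
\]
For $h\in D$ the same bound holds with $T^+$ or $T$ in place of $T_a$.
\end{proposition}

\begin{proof}
Let $r\ge1$, and let $h'$ be a state with $V(h')\le2r$ and $a-H_0(h')\le6r$. We apply Lemma \ref{tail} with $t=r^{4p}$, and \eqref{momeq} with exponent $5p$. This gives
\begin{equation}\label{near}
\P_{h'}\big(\|Z(T_a)\|_\infty>r/2\big)\le C_pr^{-p}.
\end{equation}
Put $\phi(r)=\sup_a\P_h(V(T_a)>r)$. We claim that
\begin{equation}\label{rec}
\phi(r)\le\phi(2r)+C_pr^{-p}\qquad\text{for }r\ge\max(1,2V(h)).
\end{equation}
If $a-H_0(h)\le6r$, then \eqref{contr} and \eqref{near} give $\P_h(V(T_a)>r)\le C_pr^{-p}$.

Otherwise, we restart the process at time $T_{a-6r}$. The state $h'$ at that time has $5r\le a-H_0(h')\le6r$, and $V(h')\le2r$ outside an event of probability $\phi(2r)$. From such a state, \eqref{mild} shows that $T_a\le t_0$ requires $\sup_{s\le t_0}(B^N(s)+Z_0(s))\ge r$. This has probability at most $C_pr^{-p}$. If $T_a>t_0$, then by \eqref{contr} the event $V(T_a)>r$ requires $\|Z(T_a)\|_\infty>r/2$, and \eqref{near} applies. This proves \eqref{rec}.

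For fixed $N$ the function $V$ is bounded, so $\phi(2^jr)=0$ for large $j$. Iterating \eqref{rec} gives $\phi(r)\le C_pr^{-p}$ in the stated range. Since $p$ is arbitrary, the moment bound follows. The last assertion follows by reflection and from $V(T)\le V(T^-)+V(T^+)$.
\end{proof}

\subsection{The mean overshoot}\label{secover}

\subsubsection{The limiting process}
For $K>0$ let $\mathcal C_K$ be the set of continuous functions $y:(0,\infty)\to\R$ with $|y(t)|\le K\min(1,Ce^{-ct})$, where $C$ and $c$ are the constants in \eqref{decay}.

\begin{proposition}\label{gauss}
For $y\in\mathcal C_K$ and $a>K$ let $S=\inf\{t>0:B(t)+\caZ(t)+y(t)\ge a\}$. Almost surely, $S$ is finite and is unchanged if $\ge$ is replaced by $>$. Moreover $B(S)$ is integrable and
\[
\lim_{a\to\infty}\ \sup_{y\in\mathcal C_K}\big|a-\E[B(S)]-\kappa\big|=0 .
\]
\end{proposition}

\begin{proof}
Fix $t>0$. The events $\{\sup_{0<s\le t}(B(s)+\caZ(s)+y(s)+\lambda s)=a\}$, $\lambda\in\R$, are disjoint, because $a>K$ forces the supremum to be attained at a positive time. So one of them is null, and by the Cameron--Martin theorem all of them are. Taking $\lambda=0$ and rational $t$ shows that $\ge$ may be replaced by $>$.

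Let $\vartheta_m$ be the hitting time of $m$ by $B$. For $m>0$,
\begin{equation}\label{dom}
\P(\vartheta_m\le S)\le\P\big(\caZ(\vartheta_m)\le a+K-m\big).
\end{equation}
Since $\caZ$ is independent of $B$, the right side has Gaussian decay in $m$. Hence $S<\infty$, and $\sup_{t\le S}B(t)$ is integrable. Optional stopping, conditionally on $\caZ$, gives for $n>0$
\begin{equation}\label{os}
\E[B(S);\,S\le\vartheta_{-n}]=n\,\P(\vartheta_{-n}<S).
\end{equation}
The right side is non-negative, so by monotone convergence the negative part of $B(S)$ is integrable as well.

Let $B^m$ be the path that follows $B$ until time $\vartheta_m$ and equals $m-\caR(t-\vartheta_m)$ afterwards. We express the right side of \eqref{os} by the decomposition \eqref{williams} and let $n\to\infty$. The integrand is dominated by the right side of \eqref{dom}, and we obtain
\begin{equation}\label{EB}
\E[B(S)]=\int_0^\infty\P\big(B^m+\caZ+y<a\text{ on }(0,\infty)\big)\,dm .
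\end{equation}
The integrand lies between $\P(\Xi_m<a-m)$ and $\P(\Xi_m\le a-m)$, where
\[
\Xi_m=\sup_{t>0}\big(B^m(t)-m+\caZ(t)+y(t)\big).
\]

We compare $\Xi_m$ with $\Xi_m'=\sup_{t>0}(B^m(t)-m+\caY(t))$. Let $s_m=\inf\{s\in\R:\caR(s)=m\}$. By time reversal (Section \ref{tools}) and the stationarity of $\caY$, the variable $\Xi'_m$ has the law of
\[
\sup_{s\ge s_m}\big(\caY(s)-\caR(s)\big).
\]
This supremum is at least $\caY(0)$ and increases to $\Xi$ as $m\to\infty$. By \eqref{split}, $|\Xi_m-\Xi_m'|\le K+\sup|y^*|$. Lemma \ref{kappalem} thus gives $\E[\Xi_m^2]\le C_K$ for all $m$ and $y$.

For fixed $t_1$, the suprema over $(0,t_1]$ in the definitions of $\Xi_m$ and $\Xi'_m$ tend to $-\infty$ in probability as $m\to\infty$. Therefore, with probability tending to one,
\[
|\Xi_m-\Xi_m'|\le\sup_{t\ge t_1}\big(|y(t)|+|y^*(t)|\big).
\]
Letting $t_1\to\infty$, we see that $\Xi_m\to\Xi$ in law, uniformly in $y\in\mathcal C_K$.

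Finally we substitute $x=a-m$ in \eqref{EB} and subtract $a=\int_{-\infty}^a\1\{x>0\}\,dx$. By Chebyshev's inequality the resulting integrand is bounded in absolute value by $C_K/(1+x^2)$. Along any sequences $a\to\infty$ and $y\in\mathcal C_K$, dominated convergence gives
\[
\E[B(S)]-a\longrightarrow\int_\R\big(\P(\Xi\le x)-\1\{x>0\}\big)\,dx=-\kappa .\qedhere
\]
\end{proof}

\subsubsection{The height process}
For $h\in D$ define
\[
w^-(h)=\E_h[Y_0(T)-\kappa;\ T=T^-],\qquad w^+(h)=\E_h[Y_N(T)+\kappa;\ T=T^+].
\]
We call a sequence $\alpha_N$ of probability measures on $D$ \emph{admissible} if $\sup_N\alpha_N(V^4)<\infty$ and $\dist\to\infty$ in $\alpha_N$-probability.

\begin{proposition}\label{over}
For every admissible sequence, $\|w^\pm\|_{L^2(\alpha_N)}\to0$.
\end{proposition}

\begin{proof}
By reflection it suffices to treat $w^-$. Put
\[
\omega(R,K)=\limsup_{N\to\infty}\ \sup\big\{|\E_h[Y_0(T_0)]-\kappa|:\ V(h)\le K,\ -R\le H_0(h)<-R+\eps\big\}.
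\]
We first show that $\omega(R,K)\to0$ as $R\to\infty$, for every $K$. Fix $R>2K+1$ and a sequence of states that realizes the upper limit. By \eqref{mild},
\[
H_0(t)=X(0)+B^N(t)+Z_0(t)+y^N(t),\qquad y^N(t)=(e^{tA}Y(0))_0 .
\]
Along a subsequence, $X(0)\to-a$ with $|a-R|\le K$. By \eqref{decay} we may also assume that $y^N$ converges, locally uniformly on $(0,\infty)$, to some $y\in\mathcal C_K$. We realize the convergence in Proposition \ref{clt} almost surely. Since $|y^N|\le K<a-1$, the times $T_0$ stay bounded away from zero. By the crossing property in Proposition \ref{gauss} they converge to $S$. As $H_0(T_0)=0$, we get
\[
Y_0(T_0)=-X(0)-B^N(T_0)\longrightarrow a-B(S).
\]
The means converge by Proposition \ref{hit}. Thus $\omega(R,K)=|a-\E[B(S)]-\kappa|$, which tends to zero as $R\to\infty$ by Proposition \ref{gauss}.

Next let $h^N\in D$ satisfy $V(h^N)\le K_0$ and $\dist(h^N)\to\infty$. For fixed $R>0$ we claim that
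\begin{equation}\label{nocross}
\P_{h^N}(T_{-R}<T^+<T^-)\to0 .
\end{equation}
Indeed, $V(T_{-R})$ is tight by Proposition \ref{hit}, and then $T^--T_{-R}$ is tight by Lemma \ref{tail}. By \eqref{mild} and \eqref{momeq}, the infimum of $H_N$ over $[T_{-R},T^-]$ is tight too. Since $W\to\infty$, this proves \eqref{nocross}.

The variables $Y_0(T^-)$ are bounded in $L^2$. So \eqref{nocross} and the strong Markov property give
\[
w^-(h^N)=\E_{h^N}\Big[\1\{T_{-R}<T^+\}\,\big(\E_{h(T_{-R})}[Y_0(T_0)]-\kappa\big)\Big]+o(1).
\]
We split according to whether $V(T_{-R})\le K$ and use Proposition \ref{hit} twice. The result is
\[
\limsup_{N\to\infty}|w^-(h^N)|\le\omega(R,K)+C_{K_0}/K\qquad (K\ge 1).
\]
Letting $R\to\infty$ and then $K\to\infty$ shows that $w^-(h^N)\to0$.

It follows that $w^-\to0$ in $\alpha_N$-probability. Since $|w^-|\le C(1+V)$ by Proposition \ref{hit}, the convergence also holds in $L^2(\alpha_N)$.
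\end{proof}

\subsection{The Green operator}\label{secgreen}
With $\ell$ as in \eqref{ell}, define
\[
Gf(h)=\ell^{-2}\,\E_h\Big[\int_0^Tf(h(t))\,dt\Big],\qquad x=-\frac{X+\kappa}{\ell}.
\]
The operator $G=(-N^2\ell^2\caL^{(0)})^{-1}$ is self-adjoint and positive definite on $L^2(\fp)$. We have
\begin{equation}\label{xeq}
x=\frac{-H_0+Y_0-\kappa}{\ell},\qquad 1-x=\frac{H_N+W-Y_N-\kappa}{\ell}.
\end{equation}
Since $V\le W/\rho$, the variable $x$ stays in $I=[-3/\rho,3/\rho]$ up to and including time $T$.

\begin{proposition}\label{green}
For every admissible sequence $\alpha_N$ there are numbers $\delta_N\to0$ such that, for all complex-valued $\Phi\in C^4(I)$ with $\Phi(0)=\Phi(1)=0$,
\[
\big\|G[\Phi''(x)]+\Phi(x)\big\|_{L^2(\alpha_N)}\le\delta_NN^{-1/2}\,\|\Phi\|_{C^4(I)} .
\]
\end{proposition}

\begin{proof}
For the moment let $\Phi$ be any function with $\|\Phi\|_{C^4(I)}\le1$, and put
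\[
F=\Phi(x)-\frac{U\,\Phi''(x)}{2\ell^2}.
\]
We have $Lx=0$, the jumps of $x$ and of $U$ are $O(N^{-2})$, and the total jump rate is $O(N^3)$. Taylor's formula and the product rule therefore give, on $D$,
\[
L\Phi(x)=\frac{\Gamma\,\Phi''(x)}{2\ell^2}+O(N^{-3}),\qquad L\big(U\Phi''(x)\big)=\Phi''(x)\,LU+O(N^{-1}).
\]
By \eqref{correq}, and since $\ell^2$ is of order $N$,
\[
\ell^2LF=\Phi''(x)+O(N^{-1}),\qquad F=\Phi(x)+O(N^{-1}).
\]
Dynkin's formula, with $\Phi$ a positive multiple of $x^2$, shows that $G1\le C$. For general $\Phi$ it then gives
\[
G[\Phi''(x)](h)+\Phi(x(h))=\E_h[\Phi(x(T))]+O(N^{-1}).
\]

By \eqref{xeq}, $x(T)=(Y_0(T)-\kappa)/\ell$ if $T=T^-$, and $x(T)=1+(Y_N(T)+\kappa+\eps)/\ell$ if $T=T^+$. When $\Phi(0)=\Phi(1)=0$, Taylor's formula and Proposition \ref{hit} yield
\[
\E_h[\Phi(x(T))]=\frac{\Phi'(0)w^-(h)+\Phi'(1)w^+(h)}{\ell}+O\Big(\frac{1+V(h)^2}N\Big).
\]
Proposition \ref{over} concludes the proof.
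\end{proof}

\subsection{Conclusion}\label{secconc}

\subsubsection{The viscosity}
The measures $\fp$ form an admissible sequence. Indeed, the law of $\eta$ under $\fp$ has density at most $1/\rho$ with respect to the Bernoulli product measure, so Doob's inequality bounds $\fp(V^4)$. Moreover $\fp(\dist\le R)\le2R/W$.

For fixed $\eta$, as $h$ runs through $D$, the variable $x$ runs through a progression of step $\eps/\ell$ filling the interval $\big((Y_0-\kappa)/\ell,\ 1+(Y_N+\kappa)/\ell\big]$. We compare the sum over this progression with an integral and use $\rho N=W/\eps$. For $\Phi(0)=\Phi(1)=0$ this gives
\begin{equation}\label{riem}
\fp(\Phi(x))=\frac\ell W\int_0^1\Phi+O\big(N^{-1}\|\Phi\|_{C^1(I)}\big).
\end{equation}
Proposition \ref{green} with $\Phi(x)=x(1-x)/2$ now gives
\begin{equation}\label{G1}
\fp(G1)=\frac{\ell}{12W}+o(N^{-1/2}).
\end{equation}
By \eqref{muD}, $v_N=N^2\ell^2\,\fp(G1)$, and \eqref{res3} follows.

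\subsubsection{The tube survival function}
Let $\mathcal K$ be the contour formed by the rays $\arg z=\pm3\pi/4$, oriented upwards. By \eqref{muD} and the spectral theorem, for $s>0$,
\begin{equation}\label{contour}
\mu_N(N^2\ell^2s)=\frac1{2\pi i}\int_{\mathcal K}e^{zs}\,\fp\big((1+zG)^{-1}G1\big)\,dz .
\end{equation}
On $\mathcal K$ the operator $(1+zG)^{-1}$ has norm at most $\sqrt2$ in $L^2(\fp)$. Let
\[
\Phi_z(x)=\frac1z\Big(1-\frac{\cosh(\sqrt z\,(x-1/2))}{\cosh(\sqrt z/2)}\Big),
\]
extended by continuity to $z=0$. This function vanishes at $0$ and $1$ and solves $\Phi_z''=z\Phi_z-1$. On $\mathcal K$ it satisfies $\|\Phi_z\|_{C^4(I)}\le Ce^{C\sqrt{|z|}}$. Proposition \ref{green} gives
\[
\|(1+zG)\Phi_z(x)-G1\|_{L^2(\fp)}\le C\delta_NN^{-1/2}e^{C\sqrt{|z|}} .
\]
We apply $(1+zG)^{-1}$, use \eqref{riem}, and expand $\Phi_z$ in a sine series on $[0,1]$. Uniformly in $z\in\mathcal K$ we obtain
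\[
\fp\big((1+zG)^{-1}G1\big)=\frac\ell W\sum_{k\ge1\ \mathrm{odd}}\frac{8}{\pi^2k^2(z+\pi^2k^2)}+o(N^{-1/2})\,e^{C\sqrt{|z|}} .
\]
Since $|e^{zs}|=e^{-s|z|/\sqrt2}$, the error can be integrated in \eqref{contour}, uniformly for $s\ge u_0/\pi^2$. Hence
\[
\mu_N(N^2\ell^2s)=\frac\ell W\,\psi(\pi^2s)+o(N^{-1/2})
\]
uniformly in this range. This is \eqref{res2}.

\subsubsection{The renewal time}
Put $\Lambda=N^2\lambda_D$. The largest eigenvalue of $G$ is $\theta=1/(\ell^2\Lambda)$. By \eqref{G1} we have $\theta\ge\fp(G1)\ge1/13$, so $\Lambda\le CW^{-2}$. By the Perron--Frobenius theorem, $\theta$ has a non-negative eigenfunction. Multiplying it by $\fm$ and normalizing, we get a probability measure $\alpha_N$ on $D$ with
\begin{equation}\label{qsd}
\alpha_N(Gf)=\theta\,\alpha_N(f),\qquad \E_{\alpha_N}[f(h(t));\,T>t]=e^{-\Lambda t}\alpha_N(f).
\end{equation}

We check that this sequence is admissible. By \eqref{qsd}, \eqref{contr} and \eqref{momeq},
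\[
e^{-\Lambda t_0/4}\,\|V\|_{L^4(\alpha_N)}\le\tfrac14\|V\|_{L^4(\alpha_N)}+C .
\]
Since $\Lambda\to0$, the moments $\alpha_N(V^4)$ are bounded. Next, fix a small $\delta>0$. For large $N$, Lemma \ref{tail} and its reflection show that $\P_h(T>\delta W^2)\le1/2$ whenever $\dist(h)\le\delta W$ and $V(h)\le\delta W$. Hence
\begin{equation}\label{bulk}
\alpha_N(\dist\le\delta W)\le2\big(1-e^{-\Lambda\delta W^2}\big)+\alpha_N(V>\delta W)\le C\delta+o(1),
\end{equation}
which proves admissibility.

By \eqref{xeq}, $\min(x,1-x)\ge(\dist-V-\kappa-\eps)/\ell$. So the negative part of $\sin\pi x$ is at most $C(1+V)/\ell$, and its $\alpha_N$-mean tends to zero. By \eqref{bulk}, for a fixed small $\delta$ we have $x\in[\delta/2,1-\delta/2]$ with $\alpha_N$-probability at least $1/2$. Therefore $\alpha_N(\sin\pi x)\ge c$.

Finally, Proposition \ref{green} with $\Phi(x)=\sin\pi x$ and \eqref{qsd} give
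\[
(1-\pi^2\theta)\,\alpha_N(\sin\pi x)=o(N^{-1/2}).
\]
Thus $\lambda_D^{-1}=N^2\ell^2\theta=\tau_N^*(1+o(N^{-1/2}))$. In particular $\lambda_D<\lambda_{\rm ex}$ for large $N$, and Corollary \ref{gapcor} gives \eqref{res1}. The proof of Theorem \ref{main} is complete. \qed

\section{Appendix}

\subsection{The discrete heat equation}

\begin{lemma}\label{heat}
Let $f_0=1,f_1,\dots,f_N$ be orthonormal eigenfunctions of $-A$, with eigenvalues $0=\lambda_0<\lambda_1\le\dots\le\lambda_N$. For all $i,j$ and $\delta\in(0,1]$,
\begin{equation}\label{sums}
\begin{gathered}
\sum_{k\ge1}\frac{f_k(i)^2}{\lambda_k}\le C,\qquad \sum_{k\ge1}\frac{(f_k(i)-f_k(j))^2}{\lambda_k}\le C\,\frac{|i-j|}N,\\
\sum_{k\ge1}f_k(i)^2\min(\delta,\lambda_k^{-1})\le C\sqrt\delta .
\end{gathered}
\end{equation}
If $\langle1,f\rangle=0$, then for $t>0$
\begin{equation}\label{decay}
\|e^{tA}f\|_\infty\le\min(1,Ce^{-ct})\|f\|_\infty,\qquad \|Ae^{tA}f\|_\infty\le Ct^{-3/2}\|f\|_\infty .
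\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $(f(i)-f(j))^2\le C|i-j|N^{-1}\caE(f,f)$. In particular $\|f\|_\infty^2\le C\caE(f,f)$ for centred $f$, and $\lambda_1\ge c$. Telescoping $f^2$ and averaging over the starting point gives, for any $f$,
\[
\|f\|_\infty^2\le\|f\|^2+C\|f\|\,\caE(f,f)^{1/2}\le C\sqrt\delta\,\big(\delta^{-1}\|f\|^2+\caE(f,f)\big).
\]
Optimizing these three inequalities over $f$ in the eigenbasis gives \eqref{sums}. For the last sum we use $\min(\delta,\lambda^{-1})\le2/(\delta^{-1}+\lambda)$.

The semigroup $e^{tA}$ is Markovian, so it contracts the supremum norm. The remaining bounds in \eqref{decay} follow by applying $\|\cdot\|_\infty^2\le C\caE(\cdot,\cdot)$ to $e^{tA}f$ and $Ae^{tA}f$, and using the spectral theorem.
\end{proof}

\subsection{Martingales and path decompositions}\label{tools}
We use the following classical results.
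\begin{description}
\item[Burkholder's inequality] \cite{LLP}. If a martingale $M$ starts at $0$ and has jumps bounded by $b$, then for $p\ge2$
\begin{equation}\label{burk}
\Big\|\sup_{s\le t}|M_s|\Big\|_{L^p}\le C_p\big(\|\langle M\rangle_t^{1/2}\|_{L^p}+b\big).
\end{equation}
\item[Martingale central limit theorem] \cite[Theorem 7.1.4]{EK}. Consider vector-valued martingales starting at $0$, with jumps bounded by constants tending to zero. If their predictable covariations are continuous and converge in probability to $t\Sigma$ for every $t$, then the martingales converge in law to Brownian motion with covariance matrix $\Sigma$.
\item[Time reversal] \cite[Corollary VII.4.6]{RY}. For $m>0$, the path $(m-B(\vartheta_m-s))_{0\le s\le\vartheta_m}$ has the law of $(\caR(s))_{s\ge0}$ stopped at its last visit to $m$.
\item[Excursions from the maximum] \cite[Chapter XII]{RY}. The excursions of $\sup_{s\le t}B(s)-B(t)$, indexed by the value of the maximum, form a Poisson point process. Those that reach the level $r$ have intensity $1/r$. By Williams' description, until reaching $r$ they are distributed as $(\caR(s))_{s\ge0}$.
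\end{description}
The path $B$ first reaches $-n$ during an excursion from some maximum $m$, and this excursion reaches the level $n+m$. Let $B^m$ be as in the proof of Proposition \ref{gauss}, and let $F$ be a non-negative functional of a path stopped at its first visit to $-n$. The compensation formula for the excursion process gives
\begin{equation}\label{williams}
\E[F(B)]=\int_0^\infty\E\big[\1\{\vartheta_m<\vartheta_{-n}\}\,F(B^m)\big]\,\frac{dm}{n+m}.
\end{equation}

\end{document}
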